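# A short proof of the Flenner–Zaidenberg classification of tricuspidal curves of type (d, d−2)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flenner and Zaidenberg classified the rational cuspidal plane curves of degree $d$ with at least three cusps, one of which has multiplicity $d-2$. We give a one-page proof. Two lines put such a curve in the form $(s+1/s,\,h(s))$ with $h$ a polynomial. Injectivity then determines all the zeros of $h(s)-h(1/s)$, and hence determines $h$. The list of singularities, existence and uniqueness all follow from this one factorization. We also recover the original parametrization and the rigidity statement.

## 1. Introduction

We work over $\mathbb C$. A *cusp* is a locally irreducible singular point, and an irreducible plane curve is *cuspidal* if all its singular points are cusps. Multiplicity sequences are written without their final 1's, and $(2_a)$ stands for $(2,\dots,2)$ with $a$ entries.

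For integers $a,b\ge0$, consider the Laurent polynomial
$$D_{a,b}(s)=\frac{(s-1)^{2a+1}(s+1)^{2b+1}}{s^{a+b+1}},$$
and let $h_{a,b}\in\mathbb Z[s]$ be the sum of its terms of positive degree. Since $D_{a,b}(1/s)=-D_{a,b}(s)$, this is the unique polynomial satisfying
$$h_{a,b}(0)=0,\qquad h_{a,b}(s)-h_{a,b}(1/s)=D_{a,b}(s). \tag{1}$$
For example, $h_{1,1}=s^3-3s$ and $h_{2,1}=s^4-2s^3-2s^2+6s$. Let $C_{a,b}\subset\mathbb P^2$ be the closure of the affine curve
$$x=s+1/s,\qquad y=h_{a,b}(s).$$

**Theorem** (Flenner–Zaidenberg [FZ1, Lemma 3.2 and Theorem 3.5]). *Let $d\ge4$.*

**(A)** *If $a,b\ge1$ and $a+b=d-2$, then $C_{a,b}$ is a rational cuspidal curve of degree $d$ with exactly three cusps. Their multiplicity sequences are $(d-2)$, $(2_a)$ and $(2_b)$.*

**(B)** *Every rational cuspidal curve of degree $d$ with at least three cusps, one of multiplicity $d-2$, is projectively equivalent to $C_{a,b}$ for exactly one pair $a\ge b\ge1$ with $a+b=d-2$.*

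**(C)** *For $a,b$ as in (A), there is a unique polynomial $f$ of degree $d-3$ such that*
$$q(T)=\frac{f(T^2)+T^{2a-1}}{(1+T)^{d-2}}$$
*is a polynomial. In suitable coordinates, $C_{a,b}$ is parametrized by*
$$T\longmapsto\bigl(T^2(T-1)^{d-2}:(T-1)^{d-2}:T^2q(T)\bigr). \tag{2}$$

In particular, these curves are defined over $\mathbb Q$, and each is determined up to projective equivalence by its multiplicity sequences.

### Earlier proofs

I know of three routes to the classification.

1. **Linear algebra.** The original proof [FZ1] finds the possible singularities from the Hurwitz and genus formulas. It translates them into $d-3$ linear equations for the coefficients of a parametrization, and then proves that this system is nondegenerate.

2. **Cremona transformations.** Starting from the list of possible singularities, a remark after Proposition 1.2 of [FZ2] sketches existence and uniqueness by induction from the tricuspidal quartic. The method is developed for other curves of type $(d,d-2)$ in [ST, SS].

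3. **The discriminant.** Following Degtyarev, Sakai, Saleem and Tono [SST, §§2, 3, 5] study equations $Fz^2+2Gz+H=0$ of any genus through $\Delta=G^2-FH$. Specializing their argument to genus zero gives the shortest earlier proof I know. It uses the Hurwitz and genus formulas and a dictionary between singularities and the vanishing orders of $F$ and $\Delta$, obtained by analysing the blow-up of the multiple point. It then needs a recursion solving $G^2\equiv\Delta \pmod F$ and an irreducibility criterion. It produces an equation rather than a parametrization.

The polynomials $h_{a,b}$ are not new. Borodzik and Żołądek [BZ, Main Theorem, series (j)] define them by the difference equation in (1), and they record the types of the two affine cusps. Their theorem classifies affine annuli up to polynomial automorphisms, under a regularity hypothesis, so it does not give (B). The use of the difference $h(s)-h(1/s)$ comes from their paper. Placing the three cusps at fixed parameter values is also the first step in [FZ1].

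### What is new

The contribution is the proof. We reduce the projective problem directly to curves $(s+1/s,\,h(s))$, and then impose injectivity instead of prescribing the singularities. This makes existence and uniqueness the two directions of a single equivalence, and the cusp types are read off from the answer.

The proof needs no genus formula, Hurwitz formula, linear system, recursion, induction on the degree or irreducibility test. It uses no result of the papers above. It also proves (A) and (B) in every characteristic other than 2.

Section 2 is the whole classification. Section 3 is a change of variable giving (C). Section 4 contains complements that the theorem does not depend on.

## 2. Proof of (A) and (B)

We use three standard facts about parametrized curves.

* A rational cuspidal curve of degree $d$ is the image of an injective map $\nu=(X:Y:Z):\mathbb P^1\to\mathbb P^2$, where $X,Y,Z\in\mathbb C[s]$ have no common zero and have maximal degree $d$. Conversely, every such image is a rational cuspidal curve of degree $d$.
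* A line pulls back to a linear combination $L$ of $X,Y,Z$, whose order of vanishing at $s=\infty$ is $d-\deg L$. The multiplicity of the curve at $\nu(s_0)$ is the least order at $s_0$ of a line through $\nu(s_0)$.
* If local coordinates on the plane have orders $i<j$ along a branch, then the branch has multiplicity $i$, and a blow-up changes the orders to $i,\ j-i$. So orders $(m,m+1)$ give the sequence $(m)$, and orders $(2,2a+1)$ give $(2_a)$. Here $(2_0)$ means a smooth point.

**Step 1. Normal form.** Let $C$ be as in (B). Choose the parameter so that $P=\nu(\infty)$ has multiplicity $d-2$ and $\nu(1),\nu(-1)$ are two other cusps.

The lines through $P$ pull back to a two-dimensional space of polynomials of degree at most 2. The line joining $P$ to $\nu(\pm1)$ vanishes at least twice at $\pm1$, so it pulls back to a nonzero multiple of $(s\mp1)^2$. The space is therefore spanned by $(s-1)^2$ and $(s+1)^2$, or equivalently by $s^2+1$ and $s$.

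Choose coordinates with $X=s^2+1$ and $Z=s$. Then $\deg Y=d$. Subtracting multiples of $X$ and $Z$ removes the constant and linear terms of $Y$. Thus $C$ is parametrized by
$$\nu_h(s)=\bigl(s^2+1:s\,h(s):s\bigr),\qquad h\in\mathbb C[s],\quad h(0)=0,\quad \deg h=d-1. \tag{3}$$

**Step 2. Injectivity.** *A map of the form (3) is injective if and only if $h=c\,h_{a,b}$ with $c\neq0$, $a,b\ge0$ and $a+b=d-2$.*

The points $\nu_h(0)=(1:0:0)$ and $\nu_h(\infty)=(0:1:0)$ are distinct and lie on the line $Z=0$. Every other $s$ maps to the affine point $(x,y)=(s+1/s,\,h(s))$. Two distinct parameters have the same $x$ exactly when they are reciprocal. So $\nu_h$ is injective if and only if
$$D(s)=h(s)-h(1/s)$$
has no zero in $\mathbb C^*\setminus\{1,-1\}$.

Now $s^{d-1}D(s)$ is a polynomial of degree $2d-2$ with nonzero constant term. The condition therefore says that
$$D(s)=c\,\frac{(s-1)^i(s+1)^j}{s^{d-1}},\qquad c\ne0,\quad i+j=2d-2.$$
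Replacing $s$ by $1/s$ multiplies the left side by $-1$ and the right side by $(-1)^i$. So $i$ must be odd, and then so is $j$. Hence the condition is $D=cD_{a,b}$ with $a+b=d-2$. By (1), this is equivalent to $h=c\,h_{a,b}$.

Rescaling $Y$ makes $c=1$, and then the image of $\nu_h$ is $C_{a,b}$.

**Step 3. The singular points.** Let $h=h_{a,b}$, where $a,b\ge0$ and $a+b=d-2$.

For $s\ne0,\pm1,\infty$ we have $dx/ds=1-s^{-2}\ne0$. At $s=0$ the function $Z/X$ has order 1. So the curve is smooth at all these points.

At $s=\infty$ the local coordinates $X/Y$ and $Z/Y$ have orders $d-2$ and $d-1$. This gives the sequence $(d-2)$.

It remains to treat $s=\pm1$. The Laurent polynomial $h(s)+h(1/s)$ is symmetric in $s$ and $1/s$, so it equals $E(s+1/s)$ for some polynomial $E$. Use $x$ and $w=2y-E(x)$ as coordinates on the affine plane. Along the curve,
$$x\mp2=\frac{(s\mp1)^2}{s},\qquad w=D_{a,b}(s). \tag{4}$$
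The orders are $(2,2a+1)$ at $s=1$ and $(2,2b+1)$ at $s=-1$. These give the sequences $(2_a)$ and $(2_b)$.

**Conclusion.** Steps 2 and 3 prove (A). By Steps 1 and 2, a curve as in (B) is projectively equivalent to some $C_{a,b}$. By Step 3 we have $a,b\ge1$, because $\nu(\pm1)$ are singular. Exchanging these two cusps in Step 1 if necessary, we get $a\ge b$. The pair is unique, since it is determined by the multiplicity sequences. ∎

## 3. Proof of (C)

Put $n=d-2$. Near $T=-1$, the function $u=T^2$ is a local coordinate and $T^{2a-1}=-u^{a-1/2}$, where the branch of $u^{a-1/2}$ equals 1 at $u=1$. For a polynomial $f$ of degree less than $n$, the divisibility condition therefore says exactly that $f$ is the Taylor polynomial
$$f(u)=\sum_{k=0}^{n-1}\binom{a-1/2}{k}(u-1)^k .$$
Its degree is $n-1$, because $a-1/2$ is not an integer. Since $2a-1<2n-2$, it follows that $\deg q=n-2$.

In (2), substitute $T=(s-1)/(s+1)$ and multiply by $(s+1)^d$. The first two coordinates become $(-2)^n(s-1)^2$ and $(-2)^n(s+1)^2$. The third becomes a polynomial $R(s)$. As in Step 1, write
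$$R(s)=\alpha(s^2+1)+\beta s+s\,h(s),\qquad h(0)=0.$$
A linear change of coordinates then turns (2) into $(s^2+1:s\,h(s):s)$.

Using $1+T=2s/(s+1)$, we find
$$2^n\,\frac{R(s)}s=\Bigl(\frac{(s+1)^2}{s}\Bigr)^{n+1}\bigl(T^2f(T^2)+T^{2a+1}\bigr)=(x+2)^{n+1}\,T^2f(T^2)+D_{a,b}(s).$$
The substitution $s\mapsto1/s$ fixes $x$ and $T^2$, and changes the sign of $D_{a,b}$. Hence $h(s)-h(1/s)=2^{1-n}D_{a,b}(s)$. By (1), $h=2^{1-n}h_{a,b}$. ∎

## 4. Complements

**The number of curves.** By (A) and (B) there are $\lfloor (d-2)/2\rfloor$ curves of degree $d$, up to projective equivalence. This agrees with Theorem 3.5 of [FZ1]. The count $\lfloor (d-1)/2\rfloor$ in the introduction of its arXiv version is one too large for odd $d$.

**An equation.** By (4), the affine part of $C_{a,b}$ is
$$\bigl(2y-E(x)\bigr)^2=(x-2)^{2a+1}(x+2)^{2b+1}.$$
So $D_{a,b}$ is a square root of the discriminant used in [SST]. This explains why their recursion disappears here: in the parameter $s$, the square root is already a Laurent polynomial.

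**Other fields.** Section 2 proves (A) and (B) over every algebraically closed field of characteristic different from 2. One only has to add that the injective map $\nu_h$ is birational onto its image, which holds because $dx/ds\not\equiv0$.

In characteristic 2, (B) is false. There the map $s\mapsto(s^2:s^7+s:1)$ is injective and birational onto a curve of degree 7. This curve has a cusp of multiplicity 5 at $s=\infty$, and three more cusps at the roots of $s^3=1$.

**Rigidity.** Return to $\mathbb C$. By the theorem, every member of an equisingular family of plane curves containing $C_{a,b}$ is projectively equivalent to $C_{a,b}$. Flenner and Zaidenberg also prove an infinitesimal version [FZ1, Lemma 3.3]. For completeness we include a proof. It follows their plan, but avoids their appeals to results on logarithmic Kodaira dimension and $\mathbb Q$-acyclic surfaces.

**Proposition.** *Let $a,b\ge1$. Let $V\to\mathbb P^2$ be the minimal embedded resolution of $C=C_{a,b}$, let $B=\sum B_i$ be the reduced total transform of $C$, and put $\Theta=T_V(-\log B)$. Then $H^i(V,\Theta)=0$ for all $i$.*

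*Proof.* A section of $\Theta$ induces a vector field on $\mathbb P^2$ whose flow preserves $C$ and fixes each of its three cusps. The flow therefore acts trivially on the normalization $\mathbb P^1$. A projective transformation fixing $C$ pointwise is the identity, so $H^0=0$.

Let $\ell\subset V$ be the strict transform of a general line through $P=\nu(\infty)$. Then $\ell^2=0$ and $K_V\cdot\ell=-2$, and $\ell$ meets $B$ transversally in three points. The logarithmic conormal sequence, twisted by $K_V$, reads
$$0\to\mathcal O_\ell(-2)\to\bigl(\Omega^1_V(\log B)\otimes K_V\bigr)\big|_\ell\to\mathcal O_\ell(-1)\to0 .$$
So every section of $\Omega^1_V(\log B)\otimes K_V$ vanishes on the general $\ell$, and hence is zero. By Serre duality, $H^2=0$.

It remains to show that $\chi(\Theta)=0$. Let $k$ be the number of blow-ups. Riemann–Roch and the sequence $0\to\Theta\to T_V\to\bigoplus N_{B_i}\to0$ give
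$$\chi(\Theta)=8-2k-\sum_i(B_i^2+1).$$
Put $n=a+b$. The orders found in Step 3 determine the resolution:

* Over $P$ there are $n+1$ curves: one of self-intersection $-(n+1)$, one of self-intersection $-1$, and $n-1$ of self-intersection $-2$.
* Over the cusp $(2_a)$ there are $a+2$ curves: one of self-intersection $-3$, one of self-intersection $-1$, and $a$ of self-intersection $-2$. The same holds with $b$ in place of $a$.
* The strict transform of $C$ has self-intersection $(n+2)^2-(n^2+n)-(4a+2)-(4b+2)=-n$.

Thus $k=2n+5$, and
$$\sum_i(B_i^2+1)=(1-2n)-(a+2)-(b+2)+(1-n)=-4n-2=8-2k.$$
So $\chi(\Theta)=0$, and therefore $H^1=0$. ∎
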